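# Spin glass order at every temperature in the classical and quantum Heisenberg antiferromagnet on scale free networks

Claude

*Autonomous unpublished manuscript*

## Abstract

An irregular network can supply the disorder and frustration that a spin glass (SG) needs, even when all couplings are antiferromagnetic (AF). Surungan, Zen and Williams simulated the classical AF Heisenberg model on scale free networks with connectivity $m=2,3,4,5$. They found a nonzero replica overlap below finite critical temperatures and asked for the lower critical value of $m$. Here we treat the thermodynamic limit rigorously. On Barabási–Albert networks with any real $m>1$, the overlap stays away from zero at **every** finite temperature. For $m=1$ it vanishes at every positive temperature. The critical temperature is therefore infinite for $m>1$, and the lower critical connectivity is exactly 1. Both statements also hold for the quantum model of every spin $S\ge 1/2$, and for preferential attachment networks with degree exponent below 3.

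## I. Introduction

SG order is detected by the overlap between two independent replicas of one sample [1]. In canonical models the disorder lies in the signs of the couplings. Bartolozzi *et al.* [2] observed numerically that the purely AF Ising model also develops an overlap on a Barabási–Albert (BA) network. Surungan, Zen and Williams [3] extended this to classical Heisenberg spins. From at most 4096 spins they estimated $T_c=0.19(6),\,0.24(6),\,0.35(5),\,0.44(3)$ for $m=2,3,4,5$, and they proposed to look for a lower critical connectivity among fractional $m$.

There are reasons to doubt that $T_c$ is finite. The replica calculation of Kim *et al.* [4] gives an infinite transition temperature for the $\pm J$ Ising model on static networks with degree exponent $\gamma\le3$. Herrero [5] raised the same possibility for the AF Ising model. Heisenberg glasses on sparse graphs have been studied by the nonrigorous cavity method [6]. For quantum spins it has been asked whether fluctuations could produce a spin liquid instead [7]. The closest rigorous results known to us concern Ising spins: the ferromagnet on preferential attachment networks [8] and the antiferromagnet on random regular graphs [9].

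Heisenberg spins raise two further difficulties. A vector spin with zero mean may still have multipolar order, so a vanishing overlap does not imply a paramagnetic state whose correlations can be computed. For quantum spins, moreover, adding a link does not simply multiply the state by a Boltzmann factor.

Here we overcome both. We show that the hubs of a quantum network act as static classical vectors. We then show that a common neighbor correlates two hubs, whatever multipolar order is present. Finally, there are so many such pairs that a positive semidefinite correlation matrix cannot accommodate them without a macroscopic overlap.

Several ideas are borrowed. Joining old nodes through younger ones comes from the study of network distances [10]. The use of Grothendieck's inequality on sparse random matrices follows Ref. [11], and local correlations were tested against positive semidefiniteness in Ref. [12]. Product state approximations at high degree [13] are a precedent for our hub lemma, although here the mean degree is bounded.

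Section II gives the model and the tools. Section III contains the results and proofs, and Section IV concludes.

## II. Model and Method of Proof

Fix real numbers $m\ge1$ and $\delta>-\lfloor m\rfloor$, and put $m_t=\lfloor mt\rfloor-\lfloor m(t-1)\rfloor$. The network $G_N$ has nodes $1,\dots,N$. Node 2 sends $m_2$ links to node 1. Each later node $t$ sends $m_t$ links, one at a time, to older nodes chosen with probability proportional to their current degree plus $\delta$. The sender of a link is a *child* of the receiver, which is its *parent*.

The degree exponent is $\gamma=3+\delta/m$. For $\delta=0$ and integer $m$ this is the standard sequential BA network, which we take as the model of the networks in Refs. [2,3].

On any network $\Gamma$ the Hamiltonian is
$$H=\sum_{\text{links }ij}\vec S_i\cdot\vec S_j ,$$
at temperature $T=1/\beta\in(0,\infty)$. The $\vec S_i$ are either spin-$S$ operators or classical unit vectors. In the classical case we set $S=1$ in all formulas. We write $\chi_{ij}(\Gamma)=\langle\vec S_i\cdot\vec S_j\rangle$. This matrix is real, symmetric and positive semidefinite.

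The randomness of the network is handled by the Pólya urn representation [14,15]. Let $M_k=m_2+\dots+m_k$ with $M_1=0$. Let $\psi_1=1$, and take independent variables
$$\psi_k\sim\mathrm{Beta}\big(m_k+\delta,\;2M_{k-1}+m_k+(k-1)\delta\big),\qquad k\ge2 .$$
Put
$$W_t=\prod_{k=2}^t(1-\psi_k)^{-1},\qquad g_j=j\psi_j,\qquad \alpha=\frac{m}{2m+\delta}\in(0,1).$$
Note that $\alpha\ge1/2$ exactly when $\delta\le0$.

**Lemma 1.** The network can be generated by first drawing $\psi$ and then letting each link of node $t$ choose $j<t$ independently, with probability $p_{tj}=\psi_jW_j/W_{t-1}$. For almost every $\psi$ we have $\psi_j\to0$ and
$$W_t\asymp t^{1-\alpha},\qquad p_{tj}\asymp g_j\,j^{-\alpha}t^{\alpha-1},\qquad \sum_{j\le t}(1+g_j^2)\le Ct, \tag{1}$$
with constants depending on $\psi$. Also, the set $U=\{j:\ m_j=\lceil m\rceil,\ 1\le g_j\le2\}$ almost surely has a positive asymptotic density.

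*Proof.* Given the links placed so far, the $\psi_k$ with $2\le k<t$ remain independent Beta variables. Their parameters are the current weight (degree plus $\delta$) of node $k$ and the total weight of nodes $1,\dots,k-1$. The conditional mean of $p_{tj}=\psi_j\prod_{j<k<t}(1-\psi_k)$ therefore telescopes to the attachment probability.

Next, $\mathbb E\psi_k=(m_k+\delta)/((2m+\delta)k)+O(k^{-2})$ and $\mathbb E\psi_k^2=O(k^{-2})$. Hence $\sum\psi_k^2$ and $\sum(\psi_k-\mathbb E\psi_k)$ converge almost surely. The partial sums of $m_k-m$ are bounded, so $\log W_t-(1-\alpha)\log t$ converges.

The $g_j$ have bounded fourth moments. Along the indices with $m_j=\lceil m\rceil$, which have positive density, they converge in law to a Gamma variable. The strong law of large numbers gives the remaining claims. ∎

From now on we fix such a $\psi$, and $\mathbb P,\mathbb E$ refer to the independent links unless stated otherwise. Positive constants $c,C$ may depend on $\beta,S,m,\delta,\psi$.

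We also need some standard facts about the Gibbs state $\rho$ of a Hamiltonian $K$. It minimizes $\operatorname{Tr}\sigma K-Ts(\sigma)$ over states $\sigma$, where $s$ is the entropy. The minimum is the free energy $F(K)$.

The relative entropy between the Gibbs states of $K+V$ and $K$ is at most $2\beta\|V\|$. It cannot increase under the measurement $\{O,1-O\}$, so
$$\langle O\rangle_{K+V}\,\log\frac1{\langle O\rangle_K}\le2\beta\|V\|+\log2\qquad(0\le O\le1). \tag{2}$$
This holds for classical spins as well.

For Hermitian $A,B$ let $(A,B)=\int_0^1\operatorname{Tr}(\rho^uA\rho^{1-u}B)\,du$ be the Duhamel inner product [16], and let $\dot A=\mathrm i[K,A]$. Then
$$\beta(\dot A,B)=\mathrm i\langle[B,A]\rangle,\qquad \langle A^2\rangle\le(A,A)+\tfrac\beta2\sqrt{(A,A)(\dot A,\dot A)} . \tag{3}$$
In particular $\beta(\dot A,\dot A)=\langle[A,[K,A]]\rangle$. For every operator $B$,
$$\langle B^\dagger[K,B]\rangle\ge-T\|B\|^2 . \tag{4}$$
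In the eigenbasis of $K$, these two inequalities follow from $x\coth x\le1+|x|$ and $p\log(p/p')\ge p-p'$, respectively.

Finally, for $0\le B\le1$ and any state $\sigma$, the Schatten norms satisfy
$$\|\rho^uB\|_{1/u}\le\langle B\rangle^u\quad(0<u\le\tfrac12),\qquad \|\rho^u-\sigma^u\|_{1/u}\le\|\rho-\sigma\|_1^u\quad(0<u\le1). \tag{5}$$
These are cases of the Araki–Lieb–Thirring inequality [17] and the Birman–Koplienko–Solomyak inequality [18, Sec. X.1].

## III. Results and Discussion

### A. Equilibrium Behavior of the Hubs

This subsection is needed only for quantum spins. We assume $m>1$ and consider networks in which each node sends at most $\lceil m\rceil$ links.

Call a child $z$ of a node $a$ *good* if three conditions hold: $z$ has a neighbor other than $a$; both $z$ and all such neighbors have degree at most $L$; and none of these neighbors is a child of $a$. Call $a$ an *$(L,D)$-hub* if:

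- (H1) it has $d\ge D$ children, each joined to it by a single link;
- (H2) the degrees of its children sum to at most $d^{3/2}$;
- (H3) at least $d/L$ of its children are good.

Divide the nodes of $U$ into age levels
$$U_k=U\cap(2^{-k-1}N,\,2^{-k}N],\qquad k\ge1 .$$
For fixed $k$ and large $N$ we have $|U_k|\asymp2^{-k}N$, with constants independent of $k$.

**Lemma 2.** For every $\eta>0$ there is $L$ such that, for every $D$, there is $k_0$ with the following property. For fixed $k\ge k_0$ and large $N$, each $a\in U_k$ is an $(L,D)$-hub with probability at least $1-\eta$. This remains true, uniformly in $y\le N/2$, if the first two links of node $y$ are omitted.

*Proof.* Put $\lambda=(N/a)^\alpha$. Let $Z$ be the set of nodes $z>N/2$ with $m_z\ge2$ whose first link goes to $a$. By (1), both $|Z|$ and the number $d$ of links received by $a$ are sums of independent indicators with mean $\asymp\lambda$. Thus $c\lambda\le|Z|\le d\le C\lambda$ except with probability $C/\lambda$. For fixed $k$ all $p_{ta}$ are $O(1/N)$, so a repeated link to $a$ has probability $o(1)$. This gives (H1) for large $k$.

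The mean degree of a node $w$ is at most $C(1+g_w(N/w)^\alpha)$. Summing over dyadic intervals with (1), the mean of the sum in (H2) is at most
$$C\sum_{z>a}p_{za}\big(1+g_z(N/z)^\alpha\big)\le C\lambda(1+\log\lambda).$$
By Markov's inequality, (H2) fails with probability at most $C\lambda^{-1/2}(1+\log\lambda)+o(1)$.

Now condition on $z\in Z$ and fix $\varepsilon>0$. Unless it repeats its link to $a$, the node $z$ has another parent. By (1) and Markov's inequality, the remaining ways in which it can fail to be good have the following probabilities:

- $z$ or one of its children has degree above $L$: at most $C(1+g_z)/L$;
- another parent has index at most $\varepsilon N$: at most $C\varepsilon^{1-\alpha}$;
- another parent has index above $\varepsilon N$ and degree above $L$: at most $C_\varepsilon\sum_w g_w(1+g_w)/(NL)\le C_\varepsilon/L$;
- another neighbor is a child of $a$: $O((1+g_z)/N)$ for fixed $k$.

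Multiply by $p_{za}\le C\lambda/N$ and sum over $z$. The mean number of these failures is at most $C\lambda(\varepsilon^{1-\alpha}+C_\varepsilon/L+o(1))$. Choose $\varepsilon$ small and then $L$ large, both independently of $k$. The number of failures then exceeds $c\lambda/2$ with probability at most $\eta/2$. Enlarging $L$ so that $c/2\ge C/L$ gives (H3). A large $k_0$ makes the other errors total less than $\eta/2$. Omitting two links of $y$ affects none of these estimates. ∎

The next two lemmas are deterministic. For a hub $a$, let $\vec h_a$ be the total spin of its $d$ children, and let $\vec x_a=\vec h_a/d$. Let $H'$ be the Hamiltonian of the network with $a$ deleted. Then
$$H=H'+\vec S_a\cdot\vec h_a+O(1)$$
in norm. In the proofs of Lemmas 3 and 4, constants may also depend on $L$.

**Lemma 3.** There is $c_0=c_0(L,\beta,S)>0$ such that every $(L,D)$-hub satisfies
$$F(H)\le F(H')-c_0d+C .$$

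*Proof.* Let $K_t=H'+th_a^3$ for $0\le t\le S$, and use (3) for its Gibbs state. For a good child $z$ put
$$Y_z=\dot S_z^3=\sum_{\text{links }zw,\ w\ne a}\big(S_z^2S_w^1-S_z^1S_w^2\big),$$
where superscripts denote components. This is a nonzero operator on at most $L+1$ nodes, each of degree at most $L$.

Removing all terms of $K_t$ that touch these nodes is a bounded perturbation. After it their spins are maximally mixed, so $Y_z^2$ has mean at least $c$. By (2), $\langle Y_z^2\rangle\ge c$ in the state of $K_t$ as well, with a smaller $c$. Since $(\dot Y_z,\dot Y_z)\le C$, Eq. (3) gives $(Y_z,Y_z)\ge c$.

Let $Y$ be the sum of $Y_z$ over the good children. The only child of $a$ in the support of $Y_z$ is $z$, so $[h_a^3,Y_z]=[S_z^3,Y_z]$. By (3),
$$(\dot Y,\,h_a^3-\langle h_a^3\rangle)=-\sum_z(Y_z,Y_z)\le-cd .$$
Each $[K_t,Y_z]$ has bounded norm and meets the supports of boundedly many $Y_{z'}$. Hence $\beta(\dot Y,\dot Y)\le\|[Y,[K_t,Y]]\|\le Cd$. The Cauchy–Schwarz inequality now gives
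$$-\frac{\mathrm d^2}{\mathrm dt^2}F(K_t)=\beta\big(h_a^3-\langle h_a^3\rangle,\,h_a^3-\langle h_a^3\rangle\big)\ge cd .$$
The first derivative vanishes at $t=0$ by rotation symmetry, so $F(K_S)\le F(H')-c_0d$. A product trial state with $S_a^3=S$ gives $F(H)\le F(K_S)+C$. ∎

To assign a direction to each hub, measure every spin in the coherent state basis. The outcomes are random unit vectors $\vec\Omega_z$, and we denote their expectation by $\mathsf E_\Gamma$. For products over distinct nodes [19],
$$\mathsf E_\Gamma\prod_z(S+1)\Omega_z^{\mu_z}=\Big\langle\prod_zS_z^{\mu_z}\Big\rangle . \tag{6}$$
Let $\vec X_a$ be the average of $(S+1)\vec\Omega_z$ over the children of $a$. Set $\vec n_a=-\vec X_a/|\vec X_a|$, or a fixed unit vector when this is undefined.

**Lemma 4 (hubs are classical).** For all $L$ and $\eta>0$ there is $D$ with the following property. Let $y,i,j$ be distinct $(L,D)$-hubs of any network $\Gamma$, and let $V=\vec S_y\cdot(\vec S_i+\vec S_j)$. Then for $\kappa\in\{0,1\}$,
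$$\left|\frac{\operatorname{Tr}\big(\vec S_i\cdot\vec S_j\,e^{-\beta(H+\kappa V)}\big)}{\operatorname{Tr}e^{-\beta H}}-S^2\,\mathsf E_\Gamma\Big[\vec n_i\cdot\vec n_j\,e^{-\kappa\beta S^2\vec n_y\cdot(\vec n_i+\vec n_j)}\Big]\right|\le\eta . \tag{7}$$

*Proof.* Suppose that a sequence of counterexamples exists with $D\to\infty$. Below, $a$ ranges over $y,i,j$.

The nine operators $x_a^\mu$ commute with each other and with the three hub spins, up to $O(1/D)$ in norm. They commute exactly in the $C^*$-algebra of bounded operator sequences modulo sequences whose norm tends to zero.

Let $\mathcal C$ be the algebra of continuous functions of $(\vec x_y,\vec x_i,\vec x_j)\in[-S-1,S+1]^9$ with values in the operators on the three hub spins. Functional calculus assigns to each $f\in\mathcal C$ an operator sequence $\hat f$, and this respects sums, products and adjoints up to $o(1)$ in norm. Along a subsequence, $\omega(f)=\lim\langle\hat f\rangle$ exists and defines a state on $\mathcal C$.

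*Step 1: the local field does not vanish.* Put $\varepsilon=c_0/(4S+4)$ and $r=\vec x_a\cdot\vec x_a$. Take smooth functions with $\phi_1^2+\phi_2^2=1$, where $\phi_1=1$ on $[0,\varepsilon^2]$ and $\phi_1=0$ above $4\varepsilon^2$.

By (H2), $\|[H,x_a^\mu]\|\le C\sqrt d$. Fourier expansion and the bound $\|[H,e^{\mathrm itr}]\|\le|t|\,\|[H,r]\|$ give $\|[H,\phi_k(r)]\|\le C\sqrt d$.

Write $\phi_k(r)\rho\phi_k(r)=p_k\rho_k$ with normalized states $\rho_k$. The channel $\rho\mapsto p_1\rho_1+p_2\rho_2$ changes the energy by at most $C\sqrt d$. It is unital, so it does not lower the entropy, and therefore $\sum_kp_ks(\rho_k)\ge s(\rho)-\log2$. With $\mathcal F(\sigma)=\operatorname{Tr}\sigma H-Ts(\sigma)$, this gives
$$p_1\mathcal F(\rho_1)+p_2\mathcal F(\rho_2)\le F(H)+C\sqrt d .$$

In the state $\rho_1$ we have $r\le4\varepsilon^2$, so the mean of $\vec S_a\cdot\vec h_a$ is at least $-2\varepsilon(S+1)d=-c_0d/2$. Subadditivity of entropy and Lemma 3 give
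$$\mathcal F(\rho_1)\ge F(H')-c_0d/2-C\ge F(H)+c_0d/2-C .$$
Since $\mathcal F(\rho_2)\ge F(H)$, it follows that $p_1\to0$. Thus $\omega$ gives no weight to $|\vec x_a|\le\varepsilon$.

*Step 2: the hub spin is opposite to its field.* Let $f$ be a polynomial in $\vec x_a$ and $\vec S_a$. Since $\|[H,x_a^\mu]\|=o(d)$, the sequence $d^{-1}[H,\hat f]$ represents $[\vec x_a\cdot\vec S_a,f]$. Equation (4) yields
$$\omega\big(f^\dagger[\vec x_a\cdot\vec S_a,f]\big)\ge0 .$$
By density this holds for every continuous function $f$ of $\vec x_a$ with values in the operators on spin $a$.

Let $P_a$ project onto the lowest eigenvector of $\vec x_a\cdot\vec S_a$, whose eigenvalue is $-S|\vec x_a|$. Let $\zeta_a\in[0,1]$ be a continuous cutoff, equal to 0 for $|\vec x_a|\le\varepsilon/2$ and to 1 for $|\vec x_a|\ge\varepsilon$. Take $f=\zeta_aP_ae$ and sum over the matrix units $e$ of spin $a$. Since $\sum_ee^\dagger P_ae=1$, we obtain
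$$\omega\big(\zeta_a^2(\vec x_a\cdot\vec S_a+S|\vec x_a|)\big)\le0 .$$
The inner bracket is at least $|\vec x_a|(1-P_a)$. Together with Step 1, this shows that $\Pi=\prod_a\zeta_a^2P_a$ satisfies $\omega(\Pi)=1$.

Let $f$ be $V$ or $O=\vec S_i\cdot\vec S_j$. Let $\bar f$ be the scalar function obtained by replacing each $\vec S_a$ with $-S\vec x_a/\max(|\vec x_a|,\varepsilon/2)$. Then $\Pi f\Pi=\Pi\bar f\Pi$. Choose $0\le\hat\Pi\le1$ and apply the first bound in (5) to $1-\hat\Pi$. Hölder's inequality gives
$$\big\|\rho^u(\hat f-\hat{\bar f})\rho^v\big\|_{1/(u+v)}\to0\qquad(0<u,v\le\tfrac12). \tag{8}$$

*Step 3: the field is static.* Let $w=e^{\mathrm itx_a^\mu}$ with $t$ fixed. Since $\langle[x_a^\mu,H]\rangle=0$, the relative entropy of $w\rho w^\dagger$ with respect to $\rho$ is
$$\beta\langle w^\dagger Hw-H\rangle\le\tfrac12\beta t^2\,\|[x_a^\mu,[x_a^\mu,H]]\|\le Ct^2d^{-1/2},$$
where we used (H2). Pinsker's inequality gives $\|w\rho w^\dagger-\rho\|_1\to0$. The second bound in (5) then gives $\|[\rho^u,w]\|_{1/u}\to0$. This property passes to sums, products and uniform limits. By the Stone–Weierstrass theorem,
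$$\|[\rho^u,\hat f]\|_{1/u}\to0\qquad\text{for every scalar }f\in\mathcal C,\ 0<u\le1. \tag{9}$$

*Step 4: summation.* By the Dyson expansion, the first term in (7) equals
$$\sum_{k\ge0}(-\kappa\beta)^k\int_{u_0+\dots+u_k=1}\operatorname{Tr}\big(O\rho^{u_0}V\rho^{u_1}\cdots V\rho^{u_k}\big)\,du .$$
The simplex has volume $1/k!$, and by Hölder's inequality the integrand is at most $\|O\|\|V\|^k$ in modulus.

Fix positive $u_0,\dots,u_k$ and split each power of $\rho$ in half. By (8) we may replace $O$ and each $V$ with $\hat{\bar O}$ and $\hat{\bar V}$. By (9) we may then collect the powers of $\rho$. The integrand thus tends to $\omega(\bar O\bar V^k)$, and by dominated convergence the series tends to $\omega(\bar Oe^{-\kappa\beta\bar V})$.

By (6), each joint moment of the $\vec X_a$ equals that of the $\vec x_a$, apart from terms with a repeated node. Those terms contribute $O(1/D)$. The law of $(\vec X_y,\vec X_i,\vec X_j)$ therefore converges to the restriction of $\omega$ to scalar functions. By Step 1, the second term in (7) also tends to $\omega(\bar Oe^{-\kappa\beta\bar V})$. This is a contradiction. ∎

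For classical spins we put $\vec n_a=\vec S_a$, let $\mathsf E_\Gamma$ be the thermal average, and call every node a hub. Then (7) holds with no error.

### B. Spin Glass Order Parameter

As in Ref. [3], the overlap of two replicas is the tensor with nine components
$$Q^{\mu\nu}=\frac1N\sum_iS_i^\mu\otimes S_i^\nu .$$
Its mean square is
$$q(\Gamma)=\sum_{\mu,\nu}\big\langle(Q^{\mu\nu})^2\big\rangle=\frac1{N^2}\sum_{i,j}\chi_{ij}(\Gamma)^2 . \tag{10}$$
For classical spins, the order parameter per spin of Ref. [3] is the network average of $\langle|Q|\rangle$. Since $q\le\langle|Q|\rangle\le\sqrt q$, the two vanish together.

**Theorem.** Let $0<T<\infty$, and let probabilities refer to the full law of $G_N$.

**(a)** Let $m>1$ and $-\lfloor m\rfloor<\delta\le0$. For classical spins and for quantum spins of every $S$,
$$\lim_{\varepsilon\downarrow0}\ \limsup_{N\to\infty}\ \mathbb P\big(q(G_N)\le\varepsilon\big)=0 .$$
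In particular, $\liminf_N\mathbb E\,q(G_N)>0$.

**(b)** Let $m=1$ and $\delta>-1$. For classical and quantum spins, $\mathbb E\,q(G_N)\to0$.

**(c)** Let $m\ge2$ be an integer and $\delta>0$. For classical spins, $\mathbb E\,q(G_N)\to0$ whenever
$$1-e^{-2\beta}\le\pi_c:=\frac{\delta}{2\big(m(m+\delta)+\sqrt{m(m-1)(m+\delta)(m+1+\delta)}\big)} .$$

Part (a) is the main result. Parts (b) and (c) use known methods and show that its two hypotheses cannot be dropped.

*Proof of (a).* It suffices to show, for each sequence $\varepsilon_N\to0$, that the event $\mathcal A=\{q(G_N)\le\varepsilon_N\}$ has probability tending to zero. By dominated convergence we may condition on $\psi$.

Fix an integer $R\ge9$ and $\eta>0$. Choose $L$ from Lemma 2, then $D$ from Lemma 4, then $k_0$ from Lemma 2. We use the $R$ levels $k_0\le k<k_0+R$. In this proof $c,C$ do not depend on $R,\eta,L,D,k_0$, and $o(1)$ refers to $N\to\infty$.

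For levels $l<k$ and $y\in U_l$, let $\Gamma_y$ be $G_N$ without the first two links of $y$. These links exist because $m_y=\lceil m\rceil\ge2$. Let $\Gamma_y^{ij}$ be the network in which they are sent to $i$ and $j$. Define
$$\Lambda_{yk}=\frac1{|U_k|^2}\sum_{i,j\in U_k}\chi_{ij}(\Gamma_y^{ij})^2 ,$$
which depends only on $\Gamma_y$. Let $\mathrm{Av}$ denote the average over a uniform pair $l<k$ and then a uniform $y\in U_l$.

Apply (2) to the two-replica observable in (10). It gives deterministic $\varepsilon_N',\varepsilon_N''\to0$ such that, for all $y$,
$$\mathcal A\ \subset\ \mathcal A_y:=\{q(\Gamma_y)\le\varepsilon_N'\}\ \subset\ \mathcal A^+:=\{q(G_N)\le\varepsilon_N''\}.$$
We now bound $\Lambda_{yk}$ from both sides.

*Upper bound.* Fix $k$. For $y\in U_l$ with $l<k$, put $\theta_y=2^{-(k-l)(2\alpha-1)}$. Since $\delta\le0$, we have $\theta_y\le1$. By (1),
$$\theta_y\,p_{yi}p_{yj}\asymp\frac1{|U_k||U_l|}\qquad(i,j\in U_k). \tag{11}$$
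For $i,j\in U_k$, let $A_{ij}$ be the sum of $\theta_y$ over those $y$ whose first two links go to $i$ and $j$, in that order. By (11), $\mathbb EA_{ij}\le CR/|U_k|$.

For fixed signs $\sigma_i,\sigma_j'=\pm1$, the sum $\sum_{ij}(A_{ij}-\mathbb EA_{ij})\sigma_i\sigma_j'$ splits into independent centered terms, one for each $y$. They are bounded by 2, and their total variance is at most $CR|U_k|$. Apply Bernstein's inequality and a union bound over the $4^{|U_k|}$ choices of signs. Except with probability $e^{-c|U_k|}$, all these sums are at most $C\sqrt R\,|U_k|$.

Grothendieck's inequality states that replacing the signs with vectors of norm at most 1, and products with inner products, increases such a maximum by at most an absolute factor. By the Schur product theorem, $(\chi_{ij}^2)$ is positive semidefinite, and its diagonal is bounded. It is therefore a Gram matrix of bounded vectors. Outside the exceptional event,
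$$\sum_{i,j\in U_k}A_{ij}\,\chi_{ij}(G_N)^2\le\frac{CRN^2}{|U_k|}\,q(G_N)+C\sqrt R\,|U_k| .$$
The left side is always $O(N)$, and on $\mathcal A^+$ the first term on the right is $o(N)$.

The two omitted links are independent of $\Gamma_y$, and $\mathcal A_y\subset\mathcal A^+$. Using (11),
$$c\,|U_k|\sum_{l<k}\frac1{|U_l|}\sum_{y\in U_l}\mathbb E[1_{\mathcal A_y}\Lambda_{yk}]\le\mathbb E\Big[1_{\mathcal A^+}\sum_{ij}A_{ij}\chi_{ij}(G_N)^2\Big]\le C\sqrt R\,|U_k|+o(N).$$
Divide by $|U_k|$, sum over $k$, and divide by the number $R(R-1)/2$ of pairs. Since $\mathcal A\subset\mathcal A_y$,
$$\mathbb E\,\mathrm{Av}\,[1_{\mathcal A}\Lambda_{yk}]\le CR^{-1/2}+o(1). \tag{12}$$

*Lower bound.* Work in $\Gamma_y$, and put $b=\beta S^2$. Writing $\mathrm{av}_i$ for the average over $i\in U_k$, define
$$\vec v=\mathrm{av}_i\,\vec n_ie^{-b\,\vec n_y\cdot\vec n_i},\qquad \vec v_0=\mathrm{av}_i\,\vec n_i,\qquad \tau_{yk}=\mathrm{av}_i\,(\vec n_y\cdot\vec n_i)^2 .$$
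For $|x|\le1$ we have $x(1-e^{-bx})\ge be^{-b}x^2$. Hence $\vec n_y\cdot(\vec v_0-\vec v)\ge be^{-b}\tau_{yk}$, and so
$$|\vec v|^2+|\vec v_0|^2\ge c\,\tau_{yk}^2 . \tag{13}$$
This holds for every configuration of directions, so no assumption on multipolar order is needed.

Now average the two terms in (7) over $i,j\in U_k$.

- For $\kappa=1$, the second term becomes $S^2\mathsf E_{\Gamma_y}|\vec v|^2$. The first is at most $C\Lambda_{yk}^{1/2}$, because two links change the partition function by a bounded factor.
- For $\kappa=0$, the second term becomes $S^2\mathsf E_{\Gamma_y}|\vec v_0|^2$. The first is at most $Nq(\Gamma_y)^{1/2}/|U_k|$, which is $o(1)$ on $\mathcal A$.

Both terms of (7) are bounded by $C$ for every triple, and the case $i=j$ has weight $o(1)$. Let $\xi_{yk}$ be the fraction of nodes in $U_k$ that are not hubs of $\Gamma_y$, plus the indicator that $y$ is not a hub. Lemma 2 gives $\mathbb E\xi_{yk}\le2\eta$. By (13) and Jensen's inequality, on $\mathcal A$,
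$$\Lambda_{yk}^{1/2}\ge c\,(\mathsf E_{\Gamma_y}\tau_{yk})^2-C\eta-C\xi_{yk}-o(1). \tag{14}$$

It remains to exclude that the directions at different levels are mostly orthogonal. Let $\tau_{yk}^*$ be defined like $\tau_{yk}$, but with the directions of $G_N$. With these directions, form the $3\times3$ matrices $B_k=\mathrm{av}_i\,\vec n_i\vec n_i^{\mathsf T}$. They are positive semidefinite with trace 1, so
$$\operatorname{tr}\Big(\sum_kB_k\Big)^2\ge\frac{R^2}3,\qquad \operatorname{tr}B_k^2\le1 .$$
The average of $\tau_{yk}^*$ over $y\in U_l$ is $\operatorname{tr}B_lB_k$. Therefore
$$\mathrm{Av}\,\tau_{yk}^*\ge\frac{R^2/3-R}{R(R-1)}\ge\frac14 .$$
Since $\tau_{yk}^*\le1$, in every network the pairs $(y,k)$ with $\mathsf E_{G_N}\tau_{yk}^*\ge1/8$ have $\mathrm{Av}$-weight at least $1/7$.

Omitting two links of $y$ changes the children of at most two nodes, and leaves those of $y$ unchanged. Thus $|\tau_{yk}-\tau_{yk}^*|\le2/|U_k|$ for every measurement outcome. The mean of $\tau_{yk}$ is the thermal average of an observable between 0 and 1. Hence (2) gives $\mathsf E_{\Gamma_y}\tau_{yk}\ge c$ for the pairs just found. Inserting this in (14),
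$$\mathbb E\,\mathrm{Av}\,[1_{\mathcal A}\Lambda_{yk}^{1/2}]\ge c\,\mathbb P(\mathcal A)-C\eta-o(1). \tag{15}$$

*Conclusion.* Equations (12) and (15), with the Cauchy–Schwarz inequality, give
$$\limsup_{N\to\infty}\mathbb P(\mathcal A)\le C\eta+CR^{-1/4}.$$
Let $\eta\to0$ and $R\to\infty$. ∎

*Proof of (b).* The network is a tree. Let $\ell\ge1$ be the distance between $i$ and $j$. For classical spins, $|\chi_{ij}|=(\coth\beta-1/\beta)^\ell$.

For quantum spins we use the complex rotation of Koma and Tasaki [20]. Let $\ell_w$ be the distance from $i$ to the point of the $i$–$j$ path nearest to $w$. Conjugate with $\exp(t\sum_w\ell_wS_w^3)$. This multiplies $S_i^+S_j^-$ by $e^{-t\ell}$. It alters only the bonds on the path, and changes the Hermitian part of $H$ by at most $2S^2\ell(\cosh t-1)$ in norm. The inequality $\|e^X\|_1\le\operatorname{Tr}e^{(X+X^\dagger)/2}$ [18, Sec. IX.3] gives
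$$|\chi_{ij}|=\tfrac32|\langle S_i^+S_j^-\rangle|\le C\exp\big\{-\ell\,[\,t-2\beta S^2(\cosh t-1)]\big\}.$$
The rate is positive for small $t>0$.

It remains to show that the distance between two uniform nodes diverges in probability. Fix $r$ and follow $r$ parent links from each node. By (1), a parent of $w$ has index at most $\varepsilon w$ with probability at most $C\varepsilon^{1-\alpha}$. So all nodes visited exceed $\varepsilon^{r+1}N$, except with probability $C(r+1)\varepsilon^{1-\alpha}$.

Reveal the first line of ancestors. A new step of the second line hits a given node $w$ with probability at most $\psi_w$, and $\psi_w\to0$. The lines thus meet above $\varepsilon^{r+1}N$ with probability $o(1)$. They must meet if the distance is at most $r$. Letting $\varepsilon\to0$ completes the proof. ∎

*Proof of (c).* Given the spins, declare each link open independently with probability
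$$1-e^{-\beta(1-\vec S_i\cdot\vec S_j)}\le1-e^{-2\beta}.$$
Given the open links, different clusters have independent, rotation invariant spin distributions. Hence $|\chi_{ij}|$ is at most the probability that $i$ and $j$ are connected in bond percolation with parameter $1-e^{-2\beta}$. Hazra, van der Hofstad and Ray [21] proved that, for parameters at most $\pi_c$, the largest percolation cluster of $G_N$ has size $o(N)$ in probability. Equation (10) gives the claim. ∎

Define $T_c$ as the supremum of the temperatures at which $\liminf_N\mathbb E\,q(G_N)>0$, with $T_c=0$ if there are none. Table I collects the results.

**Table I.** Critical temperature for each connectivity and degree exponent.

| Connectivity | Exponent | Spins | $T_c$ |
|---|---|---|---|
| $m=1$ | any | classical and quantum | $0$ |
| real $m>1$ | $\gamma\le3$, including BA | classical and quantum | $\infty$ |
| $m=2,3,\dots$ | $\gamma>3$ | classical | at most $-2/\log(1-\pi_c)$ |

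On BA networks, the Binder crossings of Ref. [3] therefore cannot mark the onset of the overlap in the infinite system. The proof suggests why a simulation would miss this. It relies on many age levels, and a network of size $N$ has only about $\log_2N$ of them. We expect the apparent transition to drift upward very slowly with $N$, but this expectation is heuristic.

## IV. Summary and Conclusion

We have proved that the AF Heisenberg model on BA networks has a nonvanishing SG order parameter at all finite temperatures when $m>1$, and at no positive temperature when $m=1$. This establishes the order observed in Ref. [3], replaces its finite critical temperatures by $T_c=\infty$, and answers its question about the lower critical connectivity. The result holds for every quantum spin, because each hub polarizes its neighbors and then acts as a classical vector.

Following Ref. [3], we have identified SG order with a nonzero overlap. We have not shown that every uniform or age dependent magnetization vanishes, nor that replica symmetry is broken beyond global rotations. These questions remain open here, as does the size of the overlap at high temperature.
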